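# Period and index of torsors under a Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K=k((t))$, with $k$ algebraically closed of characteristic $p>0$. We show that a torsor of period $n$ under the Jacobian of a curve of genus $g$ over $K$ carries an effective zero-cycle of degree $n^g$. The reduction may be arbitrarily wild, $p$ may divide $n$, and no regular model of the torsor is used. The resulting bound on the index is attained in every genus. The cycle is the scheme of maximal line submodules of a twisted vector bundle of rank $n$. The method also applies to function fields of curves, to part of the mixed characteristic case, and to principally polarized abelian varieties of dimension at most $p$, for $p$ odd.

## Introduction

Fix a complete discrete valuation ring $\mathcal O_K$ with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. Let $T$ be a torsor under an abelian variety $A/K$ of dimension $g\geq1$. Its *period* $n$ is its order in $\mathrm H^1(K,A)$. Its *index* $\operatorname{ind}(T)$ is the gcd of the degrees of its closed points. For $g=1$ the period, the index and the multiplicity of the special fibre of the minimal regular model are equal. This is the starting point of the work of Tong on Herbrand functions ([To, Lemme 2.1.2]; see also [Lic], [BT]). We ask what replaces it when $g>1$.

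Lang and Tate [LT] proved that $\operatorname{ind}(T)\mid n^{2g}$. For principally polarized $A$, Clark's method [Cl] of intersecting divisors on $T$ lowers the exponent to $g$, at the cost of a constant divisible by $g!$. A theorem of Esnault, Levine and Wittenberg [ELW] removes the prime-to-$p$ part of this constant. It also removes the $p$-part when $T$ has a proper regular model, but such models are not known to exist in general. For Jacobians we obtain the sharp bound without them.

Consider the condition

$$\operatorname{char}K=p,\quad\text{or}\quad p\le3,\quad\text{or}\quad p\nmid n. \tag{H}$$

**Theorem A** (3.3.1, 3.3.2). *Assume* (H). *Let $C/K$ be a smooth projective geometrically connected curve of genus $g\ge1$. Every torsor $T$ of period $n$ under the Jacobian of $C$ carries an effective zero-cycle of degree $n^g$. In particular $\operatorname{ind}(T)\mid n^g$, and $T$ splits over an extension of degree at most $n^g$. If $\operatorname{char}K=p$, then for every $g$ and every power $n$ of $p$ there is an example with $\operatorname{ind}(T)=n^g$.*

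The same bound holds over function fields of curves, under the hypotheses of 3.3.4. It also holds, as a bound on the index, for principally polarized abelian varieties over $K$ when (H) holds, $p$ is odd and $g\le p$ (3.3.3).

Theorem A rests on a statement valid over any field. Here is its simplest form.

**Theorem B** (2.2.1). *Let $C$ be a curve as above over an arbitrary field, with a rational point $o$. Let $T$ be a torsor under its Jacobian, and let $\alpha\in\operatorname{Br}(C)$ be the corresponding class trivial at $o$. Then $T$ carries an effective zero-cycle of degree $\operatorname{ind}(\alpha)^g$.*

Several ingredients are classical. A general vector bundle of rank $r$ and suitable degree has $r^g$ maximal line subbundles ([Ox], [OT]). Torsors under Jacobians are moduli spaces of twisted line bundles (see [CK], [HM]). Period equals index for Brauer classes on surfaces ([dJ], [Lie]). What we add is that the count of maximal subbundles, applied to a twisted bundle, produces a rational zero-cycle on the torsor. This transfers the period-index theorem for Brauer classes to torsors with no loss.

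We do not settle the problem in full. Arbitrary abelian varieties are not covered, nor is the $p$-part in mixed characteristic for $p\ge5$; see 3.3.5.

## 1. Reminders on twisted bundles and Picard complexes

In Sections 1 and 2, $F$ is an arbitrary field, with separable closure $F^s$ and algebraic closure $\bar F$. A *curve* is smooth, projective and geometrically connected. We fix a curve $C/F$ of genus $g$, with Jacobian $J$.

### 1.1. Modules over an Azumaya algebra

**1.1.1.** Let $\mathcal A$ be an Azumaya algebra of degree $m$ on $C$, with class $\alpha\in\operatorname{Br}(C)$. An *$\mathcal A$-bundle* is a left $\mathcal A$-module that is locally free of finite rank over $\mathcal O_C$. This rank has the form $mr$, and $r$ is the *reduced rank*.

Write $\operatorname{ind}(\alpha)$ for the index of $\alpha$ over $F(C)$. There is an $\mathcal A$-bundle of reduced rank $r$ if and only if $\operatorname{ind}(\alpha)\mid r$. Indeed, this is the condition at the generic point, and a module there extends to a coherent torsion-free $\mathcal A$-module on $C$.

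We have $\operatorname{Br}(C_{F^s})=0$ by [Gr, 5.8]. Hence $\mathcal A\simeq\mathcal End(V)$ over $F^s$, and $E\mapsto V\otimes E$ identifies vector bundles with $\mathcal A$-bundles there.

Let $\mathcal M$ be the stack of $\mathcal A$-bundles with given reduced rank and Euler characteristic. When nonempty, $\mathcal M_{\bar F}$ is the stack of vector bundles of a given rank and degree. So it is smooth and irreducible.

**Lemma 1.1.2.** *Suppose that $F$ is a henselian discretely valued field and $\mathcal M(F)\ne\emptyset$. Then every nonempty open substack $\mathcal U\subset\mathcal M_{\bar F}$ contains the base change of an $F$-point of $\mathcal M$.*

*Proof.* Choose an ample sheaf $\mathcal O(1)$ and a point $\mathcal E\in\mathcal M(F)$. Write $\mathcal E$ as a quotient of $\mathcal A(-a)^N$, with $\mathrm H^1(\mathcal E(a))=0$. Let $W$ be the open subscheme of the Quot scheme parametrizing the $\mathcal A$-linear quotients $\mathcal E'\in\mathcal M$ of $\mathcal A(-a)^N$ with $\mathrm H^1(\mathcal E'(a))=0$.

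The scheme $W$ is open in a vector bundle over an open substack of $\mathcal M$. So it is smooth over $\mathcal M$ and over $F$. Its component $W^\circ$ through the given rational point is geometrically irreducible. The image of $W^\circ_{\bar F}$ in $\mathcal M_{\bar F}$ is open, hence meets $\mathcal U$. Finally, $W^\circ(F)$ is Zariski dense by the implicit function theorem. ∎

### 1.2. Twisted Picard schemes

**1.2.1.** Let $P_{\mathcal A}$ be the moduli scheme of $\mathcal A$-bundles of reduced rank one. It is a torsor under $\operatorname{Pic}_{C/F}$, trivial over $F^s$. Its components are distinguished by the Euler characteristic, and each is a torsor under $J$. In the Hochschild–Serre sequence

$$\operatorname{Br}(F)\to\operatorname{Br}(C)\to\mathrm H^1(F,\operatorname{Pic}(C_{F^s}))\to\mathrm H^3(F,\mathbf G_m),$$

the image of $\alpha$ is, up to a universal sign, the class of $P_{\mathcal A}$.

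We use two situations:

* **(a)** $F$ is a $C_1$ field;
* **(b)** $C$ has a rational point $o$.

**Lemma 1.2.2.** *In situation* (a) *or* (b), *every $J$-torsor $T$ of period $n$ is a component of some $P_{\mathcal A}$ with $n\alpha=0$. In situation* (b) *one may also require $\alpha(o)=0$.*

*Proof.* In case (a), both $\operatorname{Br}(F)$ and $\mathrm H^3(F,\mathbf G_m)$ vanish [Se, II.3], so the middle arrow above is bijective. In case (b), it is bijective on the kernel of evaluation at $o$. Choose $\alpha$ so that $P_{\mathcal A}$ is the $\operatorname{Pic}_{C/F}$-torsor induced by $T$. This torsor contains $T$ as a component, and its class is killed by $n$. ∎

### 1.3. Chern classes of Picard complexes

**1.3.1.** Work over $\bar F$. Let $A$ be an abelian variety of dimension $g$ and $\Gamma$ a curve. Let $\mathcal P$ be a line bundle on $A\times\Gamma$ that is trivial on $\{0\}\times\Gamma$ and algebraically trivial on each $A\times\{x\}$. It defines maps

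$$f:\Gamma\to A^\vee,\qquad u:A\to\operatorname{Jac}(\Gamma).$$

Let $\theta_f$ be the pull-back of the theta class by $u$, and put $\chi_f=\deg(\theta_f^g)/g!$. If $u$ is an isomorphism, then $\chi_f=1$. Denote by $q$ the projection $A\times\Gamma\to A$.

**Lemma 1.3.2.** *For every vector bundle $E$ of rank $r$ on $\Gamma$,*

$$\deg c_g\bigl(-Rq_*(\mathcal P\otimes E)\bigr)=r^g\chi_f .$$

*Proof.* This is the usual computation for Picard bundles [ACGH, VIII.2], which we carry out in $\ell$-adic cohomology. Put $\gamma=c_1(\mathcal P)$, and let $\eta$ be the class of a point of $\Gamma$. Then $\gamma\eta=0$, $\gamma^2=-2\theta_f\eta$ and $\gamma^3=0$. Grothendieck–Riemann–Roch gives

$$\operatorname{ch}Rq_*(\mathcal P\otimes E)=\chi(E)-r\theta_f .$$

All higher components vanish, so the opposite class has total Chern class $\exp(r\theta_f)$. ∎

**1.3.3.** The formula $\theta_f=-\frac12q_*(\gamma^2)$ shows that $\theta_f$ is, up to sign, the Fourier transform of the class $f_*[\Gamma]$. Suppose that $A$ has a principal polarization $\theta$, and use it to identify $A$ with $A^\vee$. If

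$$f_*[\Gamma]=c\,\theta^{g-1}/(g-1)!$$

in cohomology, then $\theta_f=c\,\theta$ by [Be]. In that case $\chi_f=c^g$.

## 2. Zero-cycles on torsors

From now on $g\ge1$.

### 2.1. Maximal line submodules

**2.1.1.** Let $T$ be a component of $P_{\mathcal A}$, and let $\mathcal E$ be an $\mathcal A$-bundle of reduced rank $r$. For $\mathcal L\in T(\bar F)$, the sheaf $\mathcal Hom_{\mathcal A}(\mathcal L,\mathcal E)$ is a vector bundle of rank $r$. Its degree does not depend on $\mathcal L$; call it $e(\mathcal E)$. The condition

$$e(\mathcal E)=(r-1)(g-1) \tag{1}$$

says that this vector bundle has Euler characteristic $1-g$.

**Theorem 2.1.2.** *If some $\mathcal A$-bundle of reduced rank $r\geq1$ satisfies* (1), *then $T$ carries an effective zero-cycle of degree $r^g$.*

*Proof.* An effective zero-cycle on $T_{F((s))}$ specializes to an effective zero-cycle of the same degree on $T$. So we may assume that $F$ is a complete discretely valued field.

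For $\mathcal E$ satisfying (1), let $Q(\mathcal E)$ be the Quot scheme of $\mathcal A$-submodules $\mathcal L\subset\mathcal E$ of reduced rank one whose class lies in $T$. It is projective over $F$ and has an $F$-morphism to $T$. We show that it is finite for a suitable $\mathcal E$, and then compute its length.

Over $\bar F$, write $\mathcal E=V\otimes E$, choosing $V\in T(\bar F)$. Then $T$ becomes $J$, and $Q(\mathcal E)$ becomes the scheme of invertible subsheaves $L\subset E$ of degree $0$. Condition (1) reads $\chi(L,E)=1-g$.

*Finiteness.* Let $\mathcal M$ be the stack of 1.1.1 containing $\mathcal E$. Let $\mathcal N\to\mathcal M_{\bar F}$ be the projective morphism whose fibres are the schemes $Q$. Send a point $(L\subset E)$ of $\mathcal N$ to the pair $(L,N)$, where $N=E/L$.

The stack of coherent sheaves on a curve is smooth, of dimension $-\chi(N,N)$ at $N$. The stack of extensions of $N$ by $L$ has dimension $-\chi(N,L)$. Therefore

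$$\dim\mathcal N\le-\chi(L,L)-\chi(N,N)-\chi(N,L)=-\chi(E,E)+\chi(L,N).$$

Now $\chi(L,N)=\chi(L,E)-\chi(L,L)=0$, and $\dim\mathcal M=-\chi(E,E)$. So $\dim\mathcal N\le\dim\mathcal M$, and $\mathcal N\to\mathcal M_{\bar F}$ is finite over a nonempty open substack. By Lemma 1.1.2 we may choose $\mathcal E$, defined over $F$, with $Q(\mathcal E)$ finite.

*Length.* We compute over $\bar F$. Let $\mathcal P$ be a Poincaré bundle on $J\times C$, normalized at a point of $C$. Choose a complex of vector bundles $U^0\to U^1$ on $J$ that computes $Rq_*(\mathcal P^{-1}\otimes E)$ after every base change. We may assume $U^0\neq0$. By (1), the ranks satisfy $u_0-u_1=1-g$.

Let $\rho:\mathbf P\to J$ be the bundle of lines in $U^0$. It is smooth of dimension $g+u_0-1=u_1$. The composite

$$\mathcal O(-1)\to\rho^*U^0\to\rho^*U^1$$

is a section of $\rho^*U^1(1)$, which has rank $u_1$. Its zero scheme represents line bundles $L$ of degree $0$ together with a fibrewise nonzero map $L\to E$, up to scalars. Such a map is injective on fibres, so its cokernel is flat. The zero scheme is thus $Q(\mathcal E)_{\bar F}$.

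As this scheme is finite, its length is the degree of the top Chern class [Fu, 14.1]. Put $\xi=c_1(\mathcal O(1))$. The class $\rho_*(\xi^{u_0-1+i})$ is the component of degree $i$ of $c(U^0)^{-1}$. Hence

$$\operatorname{length}Q(\mathcal E)=\deg c_{u_1}(\rho^*U^1(1))=\deg c_g(U^1-U^0)=r^g,$$

by Lemma 1.3.2. The push-forward of $[Q(\mathcal E)]$ to $T$ is the required cycle. ∎

### 2.2. Adjusting the degree

Let $\delta$ be the index of the curve $C$.

**Proposition 2.2.1.** *Let $T$, $n$, $\mathcal A$ and $\alpha$ be as in Lemma 1.2.2.*

1. *In situation* (b), *$T$ carries an effective zero-cycle of degree $\operatorname{ind}(\alpha)^g$.*
2. *In situation* (a), *suppose that $\operatorname{ind}(\alpha)\mid n$ and $\delta\mid g-1$. Then $T$ carries an effective zero-cycle of degree $n^g$.*

*Proof.* Let $\mathcal E$ be an $\mathcal A$-bundle of reduced rank $r$, and let $x$ be a closed point with $\alpha(x)=0$. The fibre of $\mathcal E$ at $x$ has a simple quotient, of dimension $m$ over $F(x)$. Replacing $\mathcal E$ by the kernel of the map to this quotient lowers $e(\mathcal E)$ by $\deg x$. Tensoring with $\mathcal O(x)$ raises it by $r\deg x$. So $e(\mathcal E)$ can be changed by any multiple of $\deg x$ without changing $r$.

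For assertion 1, take $r=\operatorname{ind}(\alpha)$ and $x=o$. We can then arrange (1), and Theorem 2.1.2 applies.

For assertion 2, take $r=n$. Since $F$ is $C_1$, the class $\alpha$ vanishes at every closed point. So $e=e(\mathcal E)$ can be changed by any multiple of $\delta$. The morphism

$$T\to\operatorname{Pic}^{e}_{C/F},\qquad\mathcal L\mapsto\det\mathcal Hom_{\mathcal A}(\mathcal L,\mathcal E),$$

is equivariant for $-n:J\to J$. Thus $[\operatorname{Pic}^e_{C/F}]=-n[T]=0$. As $\operatorname{Br}(F)=0$, there is a line bundle of degree $e$ on $C$, and so $\delta\mid e$. By hypothesis $\delta$ also divides $(n-1)(g-1)$. We can again arrange (1) and apply Theorem 2.1.2. ∎

### 2.3. Other abelian varieties

For a general abelian variety, a curve in the dual takes the place of $C$. The cycle obtained is no longer claimed to be effective.

**Proposition 2.3.1.** *Let $T$ be a torsor of period $n$ under an abelian variety $A/F$ of dimension $g$. Let $\Gamma/F$ be a curve and $f:\Gamma\to A^\vee$ a morphism. There is a class $\alpha\in\operatorname{Br}(\Gamma)$ with $n\alpha=0$ such that*

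$$\operatorname{ind}(T)\mid\operatorname{ind}(\alpha)^g\,\chi_f .$$

*Proof.* Identify $A^\vee$ with $\operatorname{Pic}^0_{T/F}$. The stack $\mathcal G$ of algebraically trivial line bundles on $T$ is a $\mathbf G_m$-gerbe over $A^\vee$. The universal bundle $\mathcal P$ on $T\times\mathcal G$ has weight $1$. Let $\alpha$ be the class of $f^*\mathcal G$.

Since $n[T]=0$, there is a morphism $\nu:T\to A$ equivariant for multiplication by $n$. It induces multiplication by $n$ on $\operatorname{Pic}^0$. So $\mathcal P^{\otimes n}$ and the pull-back by $\nu$ of the Poincaré bundle of $A$ define the same map $\mathcal G\to\operatorname{Pic}_{T/F}$. They therefore differ by a line bundle of weight $n$ on $\mathcal G$. Hence $n\alpha=0$.

Choose a vector bundle $\mathcal E$ of weight $-1$ and rank $r=\operatorname{ind}(\alpha)$ on $f^*\mathcal G$. Then $\mathcal P\otimes\mathcal E$ has weight $0$, so it descends to a vector bundle on $T\times\Gamma$. Its derived direct image on $T$ is a perfect complex defined over $F$, and we obtain a class

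$$c_g\bigl(-Rq_*(\mathcal P\otimes\mathcal E)\bigr)\in\mathrm{CH}_0(T).$$

Over $\bar F$ the gerbe $f^*\mathcal G$ is trivial, and we are in the situation of Lemma 1.3.2. This class therefore has degree $r^g\chi_f$. ∎

## 3. Local study and applications

We return to the field $K$ of the introduction. It is $C_1$ by Lang's theorem [La].

### 3.1. The index of a curve

The following fact is classical.

**Lemma 3.1.1.** *The index $\delta$ of a curve $C/K$ of genus $g$ divides $g-1$.*

*Proof.* Let $X$ be a proper regular model of $C$. The gcd of the multiplicities of the special fibre $X_s$ is $\delta$ [GLL]. Write $X_s=\delta D$ and $\mathcal I=\mathcal O_X(-D)$. The sheaf $\mathcal I$ has degree $0$ on every component of $D$. Thus

$$1-g=\chi(\mathcal O_{X_s})=\sum_{j=0}^{\delta-1}\chi(\mathcal I^j|_D)=\delta\,\chi(\mathcal O_D).\qquad∎$$

### 3.2. Brauer classes on curves over $K$

**3.2.1.** We use the following results.

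1. Period equals index for every Brauer class over the function field of a surface over an algebraically closed field. This is [dJ] for periods prime to the characteristic, and [Lie] in general.
2. Period equals index over the function field of a curve over $K$, for periods prime to $p$ [HHK, §5].
3. Over a $C_2$ field, period equals index when the period is a power of $2$ or of $3$ [Ar, §6].
4. Let $Y$ be a scheme of finite type over an excellent henselian discrete valuation ring $O$. Then $Y(O)$ is dense in $Y(\widehat O)$. Moreover, $Y(O)\ne\emptyset$ if $Y$ has a point modulo every power of the maximal ideal [Gb].

**Proposition 3.2.2.** *Assume* (H). *Let $\Gamma/K$ be a curve and $\alpha\in\operatorname{Br}(\Gamma)$ a class with $n\alpha=0$. Then $\operatorname{ind}(\alpha)\mid n$.*

*Proof.* Suppose first that $\operatorname{char}K=0$. The field $K(\Gamma)$ is $C_2$. Decompose $\alpha$ into primary parts and apply results 2 and 3 of 3.2.1.

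Suppose now that $K=k((t))$. We reduce to result 1 by approximation. Let $O_0$ be the henselization of $k[t]_{(t)}$ and $K_0$ its fraction field. Represent $\alpha$ by an Azumaya algebra $\mathcal A$ of degree $m$.

Choose a finitely generated $O_0$-subalgebra $R\subset\mathcal O_K$ such that the following data descend to $U=\operatorname{Spec}R[1/t]$:

* the curve $\Gamma$, whose genus we denote by $g'$;
* an ample sheaf $\mathcal O(1)$, of degree $h$;
* the algebra $\mathcal A$, with an isomorphism from $\mathcal A^{\otimes n}$ to the endomorphism algebra of a vector bundle.

*A uniform bound.* Choose $a\geq0$ such that $\mathcal A^\vee(a)$ is globally generated over $U$, and put $b=ah$. For every geometric point $s$ of $U$, the bundle $\mathcal A_s$ embeds in a sum of copies of $\mathcal O(a)$. So its maximal Harder–Narasimhan slope is at most $b$.

Let $W$ be an $\mathcal A_s$-bundle of reduced rank one. Then $\mathcal End(W)=\mathcal A_s$, and therefore

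$$\mu_{\max}(W)-\mu_{\min}(W)\le\mu_{\max}(\mathcal A_s)\le b.$$

If $\mu(W)\ge2g'+b$, then $\mu_{\min}(W)\ge2g'$. By Serre duality, $W$ is then globally generated with $\mathrm H^1(W)=0$.

Put $\mu_0=2g'+b+1$. An $\mathcal A_s$-bundle of reduced rank $n$ and slope at least $\mu_0$ has the same Euler characteristic as a sum of $n$ bundles of reduced rank one whose slopes differ by at most $1$. Each summand has slope at least $2g'+b$. So in the corresponding stack $\mathcal M$, the open substack of globally generated bundles with $\mathrm H^1=0$ is nonempty.

*Algebraic points.* Let $s\in U(K_0)$. The field $K_0(\Gamma_s)$ is a filtered union of function fields of surfaces over $k$. By result 1, there is an $\mathcal A_s$-bundle of reduced rank $n$. After twisting, its slope lies in $[\mu_0,\mu_0+h]$. By Lemma 1.1.2 we may assume that it is globally generated with $\mathrm H^1=0$. Its Euler characteristic is then between $0$ and

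$$N=mn(\mu_0+h+1),$$

and it is a quotient of $\mathcal A_s^N$.

Let $Q\to U$ be the Quot scheme of $\mathcal A$-linear quotients of $\mathcal A^N$ of rank $mn$ over $\mathcal O_\Gamma$ and Euler characteristic in $[0,N]$. It is projective over $U$. We have shown that $Q(K_0)\to U(K_0)$ is surjective.

*Passage to $K$.* Extend $Q$ to a projective $R$-scheme $\overline Q$. By result 4, for every $j$ there is an $O_0$-homomorphism $s_j:R\to O_0$ congruent modulo $t^j$ to the inclusion $R\subset\mathcal O_K$. Above $s_j$ there is a $K_0$-point of $Q$, and it extends to an $O_0$-point of $\overline Q$.

So $\overline Q\otimes_R\mathcal O_K$ has a point modulo $t^j$ for every $j$. By result 4 again, it has an $\mathcal O_K$-point. This gives a coherent $\mathcal A$-module of rank $mn$ on $\Gamma$, whence $\operatorname{ind}(\alpha)\mid n$. ∎

### 3.3. Comparison of period and index

**Theorem 3.3.1.** *Assume* (H). *Let $C/K$ be a curve of genus $g\geq1$, and let $T$ be a torsor of period $n$ under its Jacobian. Then $T$ carries an effective zero-cycle of degree $n^g$.*

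*Proof.* We are in situation (a). Lemma 1.2.2 provides a class $\alpha$ with $n\alpha=0$. We have $\operatorname{ind}(\alpha)\mid n$ by Proposition 3.2.2, and $\delta\mid g-1$ by Lemma 3.1.1. Now apply Proposition 2.2.1. ∎

In particular, if $T$ has a proper regular model, then the gcd of the multiplicities of its special fibre divides $n^g$, and some component has multiplicity at most $n^g$. To see this, intersect the special fibre with the closure of the cycle.

**Example 3.3.2.** The bound is optimal. Let $K=k((t))$ and $n=p^a$. Let $C_0/k$ be an ordinary curve of genus $g$, with Jacobian $J_0$. Put

$$G=J_0[n](k)\simeq(\mathbf Z/n)^g.$$

By Artin–Schreier–Witt theory there is a Galois extension $L/K$ with group $G$. Let $T$ be the image of its class under $\mathrm H^1(K,G)\to\mathrm H^1(K,J_0)$.

Let $K'/K$ be a finite extension. The isogeny $J_0\to J_0/G$ is étale, and $\mathcal O_{K'}$ is strictly henselian. So $J_0(K')\to(J_0/G)(K')$ is surjective, and $\mathrm H^1(K',G)\to\mathrm H^1(K',J_0)$ is injective. It follows that $T$ has period $n$, and that $T(K')\ne\emptyset$ if and only if $L$ embeds in $K'$. Thus $\operatorname{ind}(T)=n^g$.

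**Theorem 3.3.3.** *Assume* (H), *with $p$ odd. Let $(A,\lambda)$ be a principally polarized abelian variety over $K$ of dimension $g\le p$. Every $A$-torsor $T$ of period $n$ satisfies $\operatorname{ind}(T)\mid n^g$.*

*Proof.* We first bound the $p$-part. Identify $A$ with $A^\vee$. The class $2\lambda$ is represented over $K$ by the pull-back of the Poincaré bundle under $(1,\lambda)$. So $4\lambda$ is represented by a very ample line bundle. By Bertini's theorem, $g-1$ general sections cut out a curve $\Gamma\subset A^\vee$. By 1.3.3,

$$\chi_f=\bigl(4^{g-1}(g-1)!\bigr)^g,$$

which is prime to $p$. Propositions 2.3.1 and 3.2.2 show that the $p$-part of $\operatorname{ind}(T)$ divides $n^g$.

For the other primes we use [ELW]: the prime-to-$p$ part of the index of a smooth proper $K$-variety divides the Euler characteristic of every coherent sheaf on it.

Let $\mu$ be a Galois-invariant Néron–Severi class. As $\operatorname{Br}(K)=0$, the only obstruction to representing $\mu$ by a line bundle on $T$ is a class $o_T(\mu)\in\mathrm H^1(K,A^\vee)$. It is additive in $\mu$, and

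$$o_T(\mu)=o_A(\mu)\pm\varphi_\mu([T]),\qquad 2\,o_A(\mu)=0$$

(cf. [PS]). Put $n'=\operatorname{lcm}(2,n)$. Then $n'\lambda$ is represented on $T$ by a line bundle, of Euler characteristic $(n')^g$. Every prime dividing $\operatorname{ind}(T)$ divides $n$, and at such a prime $n$ and $n'$ have the same valuation. The theorem follows. ∎

**Theorem 3.3.4.** *Let $C/F$ be a curve of genus $g\geq1$, and let $T$ be a torsor of period $n$ under its Jacobian. Then $T$ carries an effective zero-cycle of degree $n^g$ in each of the following cases.*

1. *$F$ is the function field of a curve over an algebraically closed field, and the index of $C$ divides $g-1$.*
2. *$F$ is a global function field, $n$ is invertible in $F$, $C(F)\ne\emptyset$, and $T$ is everywhere locally trivial.*

*Proof.* In the first case $F$ is $C_1$ by Tsen's theorem. Apply result 1 of 3.2.1 and Proposition 2.2.1.

In the second case, the class $\alpha$ of Lemma 1.2.2 extends to a smooth projective surface modelling $C$ over the finite field of constants. This is the identification of the Tate–Shafarevich group with the Brauer group of that surface [Gr, §4]. For an unramified class on such a surface, of period prime to the characteristic, period equals index [Lie]. Apply Proposition 2.2.1 again. ∎

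**Remark 3.3.5.** Two cases are left open here.

In mixed characteristic with $p\ge5$ and $p\mid n$, the only missing step in Theorems 3.3.1 and 3.3.3 is Proposition 3.2.2. Both theorems hold in that case as soon as period equals index in the Brauer groups of curves over $K$.

For an arbitrary abelian variety, Proposition 2.3.1 loses the factor $\chi_f$. One cannot expect to remove it by a better choice of curve. The minimal curve class is not algebraic on a very general complex principally polarized abelian variety of dimension at least four [EGS].
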